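\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fv}{\mathfrak{v}}
\newcommand{\Fw}{\mathfrak{w}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\udl}{\underline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{On the Fourier Coefficients of Generic Arthur Packets:\\ Non-quasisplit Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a unitary group in $N$ variables, of rank $r<N/2$ over a number field $F$. As a route to the non-vanishing of central $L$-values, Jiang and Zhang conjectured that every non-empty generic Arthur packet of $G$ supports the Bessel coefficient attached to the partition $[(2r+1)1^{N-2r-1}]$. We show that this is false for every $G$ that is neither quasisplit nor anisotropic, and we find what replaces the number $2r+1$. It is $2$ if a real place of $F$ ramifies in the quadratic extension, and $\sqrt N+O(1)$ otherwise. We do not prove the non-vanishing conjecture itself. We show that it is equivalent to the conjecture of Jiang and Zhang on subregular coefficients of generic cusp forms.
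\end{abstract}

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields and $\BA$ the ring of adeles of $F$. Let $G=\RU(V)$ be the unitary group of a Hermitian space over $E$ of dimension $N$ and Witt index $r$. For a generic global Arthur parameter $\phi$, write $\Pi_\phi(G)$ for the set of discrete automorphic representations of $G(\BA)$ with parameter $\phi$. The parameter is \emph{$G$-relevant} if this set is not empty.

Jiang and Zhang conjectured that for each $\phi$ there is an automorphic character $\chi$ of $\RU_1$ with $L(\frac12,\phi\times\chi)\neq0$ (\cite[Conjecture 1.1]{JZ}). They proved this for $N\le4$. For general $N$ they deduced it from the case $N=2r+2$ of the following statement (\cite[Conjectures 1.4 and 3.1]{JZ}).

\begin{conj}[Jiang--Zhang]\label{conj}
Assume $2r<N$. For every $G$-relevant generic parameter $\phi$, some member of $\Pi_\phi(G)$ has a nonzero Fourier coefficient attached to the partition $[(2r+1)1^{N-2r-1}]$.
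\end{conj}

This is their proposed form, for all unitary groups, of the global generic packet conjecture of Shahidi. It is trivial when $r=0$. When $G$ is quasisplit, it follows from automorphic descent (\cite{GRS}, \cite[Theorem 3.3]{JL}). Our first result decides all the remaining cases.

\begin{thm}\label{th-false}
Conjecture \ref{conj} holds for $G$ if and only if $G$ is quasisplit or anisotropic. In particular it fails for every group with $N=2r+2\ge4$, over every $E/F$.
\end{thm}

One then wants to know which Fourier coefficients a generic packet is certain to support. For a cuspidal representation $\pi$, let $k(\pi)$ be the largest part occurring in a partition to which $\pi$ has a nonzero Fourier coefficient attached. Put
\[
k(G)=\min_{\phi}\ \max_{\pi\in\Pi_\phi(G)}k(\pi),
\]
where $\phi$ runs over the $G$-relevant generic parameters. Conjecture \ref{conj} predicts $k(G)=2r+1$. Let $\kappa=\kappa(N)$ be the least positive integer with $\kappa(\kappa+1)\ge N$.

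\begin{thm}\label{th-main}
Assume that $G$ is isotropic and not quasisplit.
\begin{enumerate}
\item If some real place of $F$ ramifies in $E$, then $k(G)=2$.
\item If no real place of $F$ ramifies in $E$, then $\kappa\le k(G)\le\kappa+1$. Moreover $k(G)=\kappa$ when $N=\kappa(\kappa+1)$.
\end{enumerate}
\end{thm}

The lower bounds here hold for every cuspidal representation. So, up to an error of one in the second case, a whole generic packet is guaranteed no larger a part than an arbitrary cusp form has. In the first case there are packets in which no member has a Bessel coefficient of any positive depth.

The parameters used for Theorem \ref{th-main} are in general endoscopic. Restricting to simple parameters does not rescue the conjecture.

\begin{thm}\label{th-simple}
Assume that $N=2n$ and that $G$ is not quasisplit at some finite place. Then there is a simple $G$-relevant generic parameter $\phi$ such that $k(\pi)\le n$ for all $\pi\in\Pi_\phi(G)$.
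\end{thm}

The hypothesis of \cite[Theorem 1.5]{JZ} is therefore false as stated. The proof there uses it only for certain auxiliary parameters, and our examples do not rule out those instances. Nor do they contradict the non-vanishing conjecture, which we have not been able to prove. We can show, however, that a second route proposed in \cite[Conjecture 5.3]{JZ} is necessary as well as sufficient.

\begin{thm}\label{th-equiv}
For a fixed $E/F$, the following are equivalent.
\begin{enumerate}
\item For every $n$ and every generic parameter $\phi$ of $\RU_{n,n}$, there is an automorphic character $\chi$ of $\RU_1$ with $L(\frac12,\phi\times\chi)\ne0$.
\item For every $n$, every generic cuspidal representation of $\RU_{n,n}(\BA)$ has a nonzero Fourier coefficient attached to $[(2n-1)1]$.
\end{enumerate}
\end{thm}

We now describe the proofs, together with the plan of the paper. Section \ref{sec-pre} recalls the endoscopic classification, which we take as given, as in \cite{JZ}. It also derives the lower bounds from a theorem of Gomez, Gourevitch and Sahi.

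The upper bounds rest on one observation. On a quasisplit group, the trivial characters of the local component groups always satisfy the multiplicity formula. On any other group some of these characters must be non-trivial. By making the parameter degenerate at all non-split places but one, we force the multiplicity formula to dictate the local component at the remaining place.

In Section \ref{sec-real} the forced component is a holomorphic discrete series. In Section \ref{sec-fin} it is a $p$-adic discrete series with alternating signs, modelled on the supercuspidal representations in M{\oe}glin's classification \cite{Moe}. Its Fourier coefficients are bounded in Section \ref{sec-root}. That section applies the local descent theory of \cite{JZ18} and \cite{CJLZ}, which computes local first occurrences from root numbers and is the earlier work closest to ours. Theorem \ref{th-equiv} is proved in Section \ref{sec-L}.

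\section{Arthur Packets and Fourier Coefficients}\label{sec-pre}

\subsection{Hermitian spaces}

A place $w$ of $F$ is \emph{non-split} if $E_w$ is a field. Fix a Hermitian space $V^*$ of dimension $N$ with quasisplit unitary group. For non-split $w$, put $\epsilon_w=1$ if $V_w$ and $V_w^*$ have the same discriminant, and $\epsilon_w=-1$ otherwise. The set
\[
\Sigma=\{w:\epsilon_w=-1\}
\]
is finite and has even cardinality. At a non-split real place, $(p_w,q_w)$ denotes the signature of $V_w$.

By the Hasse principle, $r$ is the minimum of the local Witt indices. At a finite place the anisotropic kernel has dimension at most $2$. Hence, if $G$ is not quasisplit, one of the following holds.
\begin{itemize}
\item[(A)] There is a non-split real place $w$ with $|p_w-q_w|\ge3$.
\item[(B)] There is no such place, $N$ is even, and $\Sigma\neq\emptyset$. In this case $\Sigma$ is the set of places at which $V_w$ is not hyperbolic.
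\end{itemize}

\subsection{Generic packets}

A generic parameter is a sum $\phi=\tau_1\boxplus\cdots\boxplus\tau_t$ of total degree $N$. The $\tau_i$ are distinct cuspidal representations of general linear groups over $E$, conjugate self-dual of sign $(-1)^{N-1}$. The parameter is \emph{simple} if $t=1$. We identify $\tau_{i,w}$ with its Weil--Deligne parameter. We write $M^*$ for the conjugate dual of $M$, and $S_a$ for the irreducible representation of $\mathrm{SL}_2$ of dimension $a$.

Let $w$ be non-split. The component group $A_w$ is the $\mathbb Z/2$-vector space with basis the distinct irreducible summands $\rho$ of $\phi_w$ that are conjugate self-dual of sign $(-1)^{N-1}$. For a character $\eta$ of $A_w$ and a summand $M$ of $\phi_w$, put $\eta(M)=\prod_\rho\eta(\rho)^{m_\rho}$, where $m_\rho$ is the multiplicity of $\rho$ in $M$. The \emph{sign vector} of $\eta$ is
\[
\udl\eta=(\eta(\tau_{1,w}),\dots,\eta(\tau_{t,w}))\in\{\pm1\}^t .
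\]
We use the following facts from \cite{Mok}, \cite{KMSW} and \cite{CZ}. For (E2), see \cite{At} and \cite{I}.

\begin{itemize}
\item[(E1)] The characters $\eta$ of $A_w$ index the members $\pi(\phi_w,\eta)$ of the local Vogan packet. Call $\eta$ \emph{allowed} if this member belongs to the space $V_w$. An allowed character satisfies $\eta(\phi_w)=\epsilon_w$, and the converse holds if $w$ is finite.

\item[(E2)] Let $w$ be real and $\phi_w=\bigoplus_{i=1}^N\rho_i$, with $\rho_i(z)=(z/|z|)^{k_i}$, $k_i\equiv N-1 \pmod 2$ and $k_1\ge\dots\ge k_N$. Put $s_i=c_w(-1)^{i-1}\eta(\rho_i)$, where the sign $c_w$ depends only on normalizations. Then $\pi(\phi_w,\eta)$ belongs to the signature
\[
(\#\{i:s_i=1\},\ \#\{i:s_i=-1\}).
\]
If the $k_i$ are distinct and the sequence $(s_i)$ is monotone, it is a holomorphic or anti-holomorphic discrete series.

\item[(E3)] The members of $\Pi_\phi(G)$ correspond to the families $(\eta_w)$ of allowed characters, almost all trivial, such that $\prod_w\udl\eta_w=\one$, where $\one=(1,\dots,1)$. Each occurs with multiplicity one.

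\item[(E4)] The local components of these members are irreducible standard modules (see also \cite[Proposition 9.1]{GI}).
\end{itemize}

The members of $\Pi_\phi(G)$ are cuspidal. Indeed, the weak transfer of a residual representation contains a pair $\tau|\cdot|^s\boxplus\tau^*|\cdot|^{-s}$, and $\phi$ contains no such pair.

For $I\subset\{1,\dots,t\}$, let $e_I\in\{\pm1\}^t$ be the vector that equals $-1$ exactly on $I$.

\begin{lem}\label{lm-comb}
Assume $\Sigma\ne\emptyset$. Let $v$ be a non-split place and $I$ a non-empty set with $(-1)^{|I|}=\epsilon_v$. Then there are subsets $I_w\subset I$ of odd cardinality, for $w\in\Sigma\setminus\{v\}$, such that $\prod_we_{I_w}=e_I$.
\end{lem}

\begin{proof}
The set $\Sigma\setminus\{v\}$ is non-empty, and its cardinality has the parity of $|I|$. If $|I|$ is odd, take every $I_w$ equal to $I$. If $|I|$ is even, choose $i\in I$. Take $I_w=\{i\}$ at one place and $I_w=I\setminus\{i\}$ at the others.
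\end{proof}

\subsection{Fourier coefficients and the lower bounds}

Fix a non-trivial character $\psi$ of $F\backslash\BA$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\Fg=\mathfrak u(V)$, and let $\Fg_i$ be the eigenspaces of $h$. Put
\[
U_f=\exp\Fg_{\ge2},\qquad \psi_f(\exp X)=\psi(\tr(fX)).
\]
The Fourier coefficient of an automorphic form $\varphi$ attached to $f$ is
\[
\mathcal F_f(\varphi)(g)=\int_{U_f(F)\backslash U_f(\BA)}\varphi(ug)\psi_f(u)^{-1}\,du .
\]
Its partition is the Jordan type of $f$.

\begin{prop}\label{pr-low}
Let $G$ be isotropic and let $\pi$ be cuspidal. Then $k(\pi)\ge2$. If no real place of $F$ ramifies in $E$, then $k(\pi)\ge\kappa(N)$.
\end{prop}

\begin{proof}
Choose $f$ whose orbit is maximal subject to $\mathcal F_f(\pi)\neq0$. By the global form of \cite[Theorem B]{GGS21}, the element $f$ lies in no proper Levi subalgebra defined over $F$. In particular $f\ne0$, so $k(\pi)\ge2$.

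Write $V=\bigoplus_jM_j\otimes S_j$ under the triple. The centralizer of the triple is $\prod_j\RU(M_j)$, and it must be anisotropic. If no real place ramifies, the Hasse principle gives $\dim M_j\le2$. Hence $N\le\sum_{j\le k(\pi)}2j=k(\pi)(k(\pi)+1)$.
\end{proof}

\section{Holomorphic Packets: the Case of a Ramified Real Place}\label{sec-real}

In this section $G$ is isotropic and not quasisplit, and $F$ has a non-split real place. The parameters will be sums of $N$ Hecke characters.

\subsection{Hecke characters}

Fix a conjugate self-dual Hecke character $\mu$ of $E$ of sign $(-1)^{N-1}$. The next lemma holds for every $E/F$.

\begin{lem}\label{lm-char}
For each non-split $w$, let $\nu_w$ be a conjugate self-dual character of $E_w^\times$ of the same sign as $\mu_w$, with $\nu_w=\mu_w$ for almost all $w$. Then infinitely many conjugate self-dual Hecke characters of that sign have the component $\nu_w$ at every non-split $w$.
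\end{lem}

\begin{proof}
Write $\nu_w(z)=\mu_w(z)\lambda_w(z/\bar z)$. Then $\prod_w\lambda_w$ is a continuous character of the compact group $K=\prod_{w\text{ non-split}}\RU_1(F_w)$. Elements of $K$ are trivial at the split places, so $K$ embeds in $\RU_1(F)\backslash\RU_1(\BA)$. For the same reason $K\times\mathcal O_u^\times$ embeds, for any split finite place $u$. So the character has infinitely many automorphic extensions $\lambda$. Take $z\mapsto\mu(z)\lambda(z/\bar z)$.
\end{proof}

We may therefore construct $\phi=\mu_1\boxplus\cdots\boxplus\mu_N$, with distinct $\mu_i$, by prescribing its non-split components. At a place $w$, the \emph{blocks} are the classes of indices $i$ having the same $\mu_{i,w}$. The blocks can be chosen freely, provided that there is a single block at almost all $w$. The characters of $A_w$ are identified with the sign vectors that are constant on each block.

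At a real place, (E2) shows how the blocks determine the signature $(p,q)$. A block of even size contributes $0$ to $p-q$. A block of odd size contributes $\pm1$, and reversing the sign on that block reverses its contribution.

\subsection{Construction of the packets}

\begin{prop}\label{pr-hol}
There exist a non-split real place $v$ and a $G$-relevant parameter $\phi=\mu_1\boxplus\cdots\boxplus\mu_N$ such that $\pi_v$ is a holomorphic or anti-holomorphic discrete series for every $\pi\in\Pi_\phi(G)$.
\end{prop}

\begin{proof}
At the place $v$ chosen below we take $\mu_{i,v}=(z/|z|)^{k_i}$ with $k_1>\dots>k_N$. Let $\xi$ be the sign vector for which $s_i=1$ exactly when $i\le p_v$. It is allowed at $v$, and both $\xi$ and $-\xi$ give monotone sequences $(s_i)$. So it suffices to arrange that $\Pi_\phi(G)$ is non-empty and that every member has $\udl\eta_v=\pm\xi$.

\emph{Case} (B). Let $v$ be any non-split real place, and write $\xi=e_I$. Since $N\ge4$, two consecutive $s_i$ agree, so $I\ne\emptyset$. By (E1) we have $(-1)^{|I|}=\epsilon_v$. Let $I_w$ be the sets given by Lemma \ref{lm-comb}.

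At $w\in\Sigma\setminus\{v\}$, take the two blocks $I_w$ and its complement. Both have odd size. By (E1), every allowed vector is $\pm e_{I_w}$. By (E1) and (E2), at least one of these two is allowed. At the remaining non-split places take a single block. There $V_w$ is hyperbolic, and the allowed vectors are $\one$ and $-\one$.

By (E3), every member of $\Pi_\phi(G)$ satisfies $\udl\eta_v=\pm\prod_we_{I_w}=\pm\xi$. To produce a member, take $\xi$ at $v$, any allowed vectors on $\Sigma\setminus\{v\}$, and $\one$ elsewhere. The product is $\pm\one$. If it is $-\one$, change the vector to $-\one$ at one non-split place outside $\Sigma\cup\{v\}$.

\emph{Case} (A). Choose $v$ with $|p_v-q_v|\ge3$, and a finite non-split place $u\notin\Sigma$. At a non-split place $w\ne u,v$, choose the blocks as follows.
\begin{itemize}
\item If $w$ is real and $d=|p_w-q_w|>0$, take $d$ blocks of sizes $1,\dots,1,N-d+1$. All these sizes are odd.
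\item If $w\in\Sigma$ is finite and $N$ is even, take two blocks of sizes $1$ and $N-1$.
\item Otherwise take a single block.
\end{itemize}
In each case there is an allowed vector $\theta_w$, and every allowed vector is $\pm\theta_w$. We take $\theta_w=\one$ at the finite places outside $\Sigma$.

Put $\theta=\prod_{w\ne u,v}\theta_w$. Renumber the indices so that $\theta$ is monotone, and only then choose the characters at $v$. We have
\[
\Big|\sum_i(-1)^{i-1}\theta_i\Big|\le2,
\]
so neither $\theta$ nor $-\theta$ is allowed at $v$.

Finally, take the blocks at $u$ to be the level sets of $\zeta=\theta\xi$. The product of the entries of $\zeta$ is $\prod_{w\ne u}\epsilon_w=1$, so $\zeta$ is allowed at $u$. The vectors $\xi$, $\zeta$ and $\theta_w$ have product $\one$, and hence $\phi$ is $G$-relevant. An arbitrary member has $\udl\eta_u\in\{\pm\one,\pm\zeta\}$, so (E3) gives $\udl\eta_v\in\{\pm\theta,\pm\xi\}$. The vectors $\pm\theta$ have been excluded.
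\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(1)]
Take $\phi$ and $v$ from Proposition \ref{pr-hol}. Suppose that $\pi\in\Pi_\phi(G)$ and $\mathcal F_f(\pi)\ne0$. Then $\pi_v$ carries a nonzero $(U_f,\psi_f)$-equivariant functional. By a theorem of Matumoto (\cite[Corollary 4]{Mat}), $f$ lies in the associated variety of the annihilator of $\pi_v$.

That variety is the closure of the $\GL_N(\mathbb C)$-saturation of the associated variety of $\pi_v$ (\cite{Vo}). The latter is contained in $\mathfrak p^+$ or $\mathfrak p^-$, and these consist of matrices of square zero. Thus $f^2=0$ and $k(\pi)\le2$. Proposition \ref{pr-low} gives the opposite bound.
\end{proof}

\section{First Occurrence and Local Root Numbers}\label{sec-root}

\subsection{Reduction to Bessel and Fourier--Jacobi coefficients}

The proof of the next lemma is an instance of the deformation argument of \cite{GGS17}.

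\begin{lem}\label{lm-hook}
If $\pi$ has a nonzero Fourier coefficient attached to a partition with a part $k$, then it has one attached to $[k\,1^{N-k}]$.
\end{lem}

\begin{proof}
Let $\mathcal F_f(\pi)\neq0$, where $f$ has a Jordan block of size $k$. Write $V=V_1\perp V_2$, with $V_1$ irreducible of dimension $k$ under the triple. The triple is then a sum of commuting triples $(e_j,h_j,f_j)$ on the $V_j$. We may assume $f_2\neq0$.

Let $\Fg_{a,b}$ be the joint eigenspaces of $(h_1,h_2)$. Viewed as linear forms on $\Fg$, the elements $f_1$ and $f_2$ are supported on $\Fg_{2,0}$ and $\Fg_{0,2}$. The form $\omega(X,Y)=\tr(f_1[X,Y])$ pairs $\Fg_{a,b}$ with $\Fg_{2-a,-b}$. Its radical is the centralizer of $f_1$, which lies in $\bigoplus_{a\le0}\Fg_{a,b}$ and contains $e_2$. Note that $\Fg=\ker f_2\oplus Fe_2$.

For $0<x<1$ put
\[
\Fv_x=\ker f_2\cap\bigoplus_{a+xb>1}\Fg_{a,b}.
\]
This is a nilpotent Lie algebra, and $\psi_{f_1}$ is a character of the corresponding group. Let $P(x)$ be the statement that $\pi$ has a nonzero coefficient along $(\exp\Fv_x,\psi_{f_1})$.

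The space $\Fw=\bigoplus_{a+b=1,\,b<0}\Fg_{a,b}$ is isotropic for the symplectic form that $f$ defines on $\Fg_1$. Expand $\mathcal F_f(\varphi)$ along $\Fw$. The characters in this expansion are all conjugate under rational points of $\exp\Fg_1$. Hence the coefficient along $(\exp(\Fg_{\ge2}+\Fw),\psi_f)$ is nonzero on $\pi$. For $x$ near $1$ we have $\Fv_x\subset\Fg_{\ge2}+\Fw$, and $\psi_f=\psi_{f_1}$ on $\exp\Fv_x$. So $P(x)$ holds for $x$ near $1$.

The algebra $\Fv_x$ jumps at finitely many values of $x$. At such a value, and for small $\delta>0$,
\[
\Fv_{x\pm\delta}=\Fv_x\oplus\Fw^\pm,\qquad
\Fw^\pm=\ker f_2\cap\bigoplus_{a+xb=1,\ \pm b>0}\Fg_{a,b}.
\]
Both $\Fw^+$ and $\Fw^-$ are $\omega$-isotropic. They normalize $\Fv_x$ and its character, and their brackets lie in $\Fv_x$. On $\Fw^-$ we have $a>1$, so $\Fw^-$ meets the radical of $\omega$ trivially. Since $e_2$ lies in the radical, $\Fw^-$ is in perfect duality with a subspace $X\subset\Fw^+$.

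Now $P(x+\delta)$ gives a nonzero coefficient along $\Fv_x\oplus X$. Exchanging $X$ for $\Fw^-$ by \cite[Corollary 7.1]{GRS}, we obtain $P(x-\delta)$. Thus $P(x)$ holds for $x$ near $0$. For such $x$ the group $\exp\Fv_x$ contains $U_{f_1}$, so $\mathcal F_{f_1}(\pi)\ne0$.
\end{proof}

\subsection{Discrete series with alternating signs}

\begin{prop}\label{pr-alt}
Let $\pi$ be a cuspidal representation of $G(\BA)$, and let $v$ be a finite non-split place. Let $\rho$ be an irreducible conjugate orthogonal representation of the Weil group of $E_v$, of dimension $d$. Assume that $\pi_v=\pi(\phi_v,\eta)$ with
\[
\phi_v=\bigoplus_{i=1}^t\rho\otimes S_{a_i},\qquad\eta(\rho\otimes S_{a_i})=(-1)^i,
\]
where $0<a_1<\dots<a_t$ are even. Then $k(\pi)\le d(a_t-t)$.
\end{prop}

\begin{proof}
Put $k=k(\pi)$. By Lemma \ref{lm-hook}, $\pi$ has a nonzero Bessel coefficient ($k$ odd) or Fourier--Jacobi coefficient ($k$ even) on a unitary group $H$ in $N-k$ variables. These coefficients are bounded, so they lie in $L^2(H(F)\backslash H(\BA))$.

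Fixing the data away from $v$, we get a nonzero $H(F_v)$-map from the twisted Jacquet module of $\pi_v$ to a unitary representation. The module has countable dimension. Decomposing the target as a direct integral, we see that the module has an irreducible quotient.

Let $k'\ge k$ be the largest integer for which a twisted Jacquet module of $\pi_v$ of type $[k'1^{N-k'}]$ has an irreducible quotient. By \cite[Theorem 1.3]{CJLZ}, every such quotient is a discrete series. The local Gan--Gross--Prasad theorem (\cite{BP}, \cite{GI}, with \cite[Section 19]{GGP}) now gives a sum $\phi'=\bigoplus_j\rho_j\otimes S_{b_j}$ of irreducible conjugate orthogonal representations such that $\dim\phi'=N-k'$ and
\begin{equation}\label{eq-ggp}
\eta(\rho\otimes S_{a_i})=\varepsilon(\tfrac12,\rho\otimes S_{a_i}\otimes\phi',\psi_0)\qquad(1\le i\le t).
\end{equation}
Here $\psi_0$ is a non-trivial character of $E_v/F_v$. In the Fourier--Jacobi case, the splitting character has been absorbed into $\phi'$. Since the $a_i$ are even, neither side depends on the Whittaker datum or on $\psi_0$.

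Put $\alpha_j=\rho\otimes\rho_j$, and let $D_j$ be the determinant of $-\mathrm{Frob}$ on the inertia invariants of $\alpha_j$. As $\alpha_j$ is conjugate self-dual, both $D_j$ and $\varepsilon(\frac12,\alpha_j,\psi_0)$ are signs. If $D_j=-1$, then $\rho_j$ is an unramified twist of $\rho^\vee$, and so $\dim\rho_j=d$. The representation $S_a\otimes S_b$ has $\min(a,b)$ irreducible summands. Therefore, for $a$ even,
\[
\varepsilon(\tfrac12,\alpha_j\otimes S_a\otimes S_b,\psi_0)
=\varepsilon(\tfrac12,\alpha_j,\psi_0)^{ab}D_j^{\,ab-\min(a,b)}
=D_j^{\min(a,b)}.
\]
Set $a_0=0$. Dividing consecutive cases of \eqref{eq-ggp} gives
\[
\prod_jD_j^{\min(a_i,b_j)-\min(a_{i-1},b_j)}=-1\qquad(1\le i\le t).
\]
The exponent is even unless $a_{i-1}<b_j<a_i$. So for each $i$ there is an index $j$ with $\dim\rho_j=d$ and $a_{i-1}<b_j<a_i$. These indices are distinct, and hence
\[
N-k'\ \ge\ d\sum_{i=1}^t(a_{i-1}+1)\ =\ N-d(a_t-t).\qedhere
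\]
\end{proof}

\section{Small Packets: the Case of Finite Places}\label{sec-fin}

\subsection{Globalization}

For each finite non-split $w$, fix a supercuspidal representation $\sigma_w$ of $\RU_{1,1}(F_w)$, and let $\varrho_w$ be its parameter. Call a local parameter \emph{hyperbolic} if it has the form $M\oplus M^*$. Note that $\eta(M\oplus M^*)=1$ for every $\eta$.

The following lemma is proved by the usual trace formula argument (compare \cite{Cl}). We give the proof because we need control at every finite non-split place.

\begin{lem}\label{lm-glob}
Let $a$ be even. Let $S$ be a finite set of non-split places that contains a finite place, and let $\phi_w$ be a discrete parameter of $\RU_a$ for each $w\in S$. Let $T$ be a finite set of finite non-split places, disjoint from $S$. Then there is a conjugate symplectic cuspidal representation $\tau$ of $\GL_a(\BA_E)$ such that
\begin{enumerate}
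\item $\tau_w=\phi_w$ for $w\in S$;
\item $\tau_w$ is the sum of $\varrho_w$ and a hyperbolic parameter for $w\in T$;
\item $\tau_w$ is hyperbolic at every other finite non-split place.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the quasisplit unitary group in $a$ variables, and let $u,u'$ be distinct split finite places. We choose a test function $\Phi=\prod_w\Phi_w$ on $H(\BA)$ with $\Phi(1)\ne0$.

For $w\in S$, let $\Phi_w$ be a pseudo-coefficient of a discrete series with parameter $\phi_w$ (\cite{Cl}, \cite{CD}). Its value at $1$ is the formal degree.

Next let $w\notin S$ be finite, and either in $T$ or ramified in $E$. Take the Bernstein component with cuspidal datum
\[
(\beta_1,\dots,\beta_{a/2-1};\sigma_w)\quad\text{if }w\in T,\qquad
(\beta_1,\dots,\beta_{a/2})\quad\text{if }w\notin T.
\]
Here the $\beta_j$ are characters of $E_w^\times$, chosen so that all the $\beta_j$ and $\beta_j^*$ are distinct on the units. The induced representations in this component are irreducible, so their parameters have the required shape. Let $\Phi_w$ be a nonzero self-adjoint idempotent belonging to the component.

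At $u$, let $\Phi_u$ be a supercuspidal matrix coefficient of $\GL_a(F_u)$, restricted to $\{|\det|=1\}$ and nonzero at $1$. At $u'$ take the characteristic function of a small compact open subgroup. At the other finite places take the unit of the spherical Hecke algebra. At the other archimedean places take any function in the Hecke algebra that is nonzero at $1$.

The function $\Phi$ is cuspidal at two places, and $\Phi_u$ acts by zero on non-supercuspidal representations. In $\GL_a$, every conjugacy class that is not elliptic semisimple is induced from a proper Levi subgroup, so the orbital integral of $\Phi_u$ over it vanishes. The simple trace formula (\cite[Corollaries 7.3 and 7.4]{A88}) therefore equates the trace of $\Phi$ on the discrete spectrum with the sum of the elliptic semisimple terms.

Only finitely many characteristic polynomials occur in this sum. After the subgroup at $u'$ is shrunk, the only term left is $\mathrm{vol}(H(F)\backslash H(\BA))\,\Phi(1)\neq0$. So some discrete automorphic representation $\pi'$ has $\tr\,\pi'(\Phi)\ne0$.

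Since $\pi'_u$ is supercuspidal and $u$ is split, the Arthur parameter of $\pi'$ is a single cuspidal representation $\tau$ (\cite{Mok}). By (E4), $\pi'_w$ is an irreducible standard module with parameter $\tau_w$. A pseudo-coefficient has trace zero on every standard module except its own discrete series, which gives (1). Assertions (2) and (3) follow from the choice of Bernstein components, together with the fact that unramified representations of $H(F_w)$ have hyperbolic parameters.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}(2)}

All non-split places are now finite, and we are in Case (B). The lower bound is Proposition \ref{pr-low}.

Write $\kappa(\kappa+1)-N=2j$, so that $0\le j<\kappa$. Let $a_1<\dots<a_t$ be the elements of $\{2,4,\dots,2\kappa\}\setminus\{2j\}$. Their sum is $N$, and
\begin{equation}\label{eq-at}
a_t-t=\kappa\quad\text{if }j=0,\qquad a_t-t=\kappa+1\quad\text{if }j>0.
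\end{equation}
Let $I$ be the set of odd indices in $\{1,\dots,t\}$. Since $\Sigma\neq\emptyset$, there is a non-split place $v$ with $\epsilon_v=(-1)^{|I|}$. Let $I_w$ be the sets given by Lemma \ref{lm-comb}.

For each $i$, apply Lemma \ref{lm-glob} with
\[
a=a_i,\qquad S=\{v\},\qquad\phi_v=S_{a_i},\qquad T=\{w\in\Sigma\setminus\{v\}:i\in I_w\}.
\]
Call the result $\tau_i$. These representations have distinct degrees, so $\phi=\tau_1\boxplus\cdots\boxplus\tau_t$ is a generic parameter.

At $w\in\Sigma\setminus\{v\}$, we have $\eta(\tau_{i,w})=\eta(\varrho_w)$ for $i\in I_w$, and $\eta(\tau_{i,w})=1$ otherwise. Since $|I_w|$ is odd, $\eta(\phi_w)=\eta(\varrho_w)$. The parameter $\varrho_w$ is discrete, so allowed characters exist, and all of them have sign vector $e_{I_w}$. At a non-split place outside $\Sigma\cup\{v\}$, every character is allowed and has sign vector $\one$.

By (E3), every member of $\Pi_\phi(G)$ has $\udl\eta_v=\prod_we_{I_w}=e_I$. This vector is allowed at $v$, so the packet is not empty. Thus all members satisfy $\eta_v(S_{a_i})=(-1)^i$. Proposition \ref{pr-alt}, with $\rho$ trivial, and \eqref{eq-at} give the upper bound. \qed

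\subsection{Simple parameters}

\begin{proof}[Proof of Theorem \ref{th-simple}]
Let $v\in\Sigma$ be finite. We first construct an irreducible conjugate orthogonal representation $\rho$ of dimension $n$.

Choose an extension $F'/F_v$ of degree $n$, unramified or totally ramified, such that $E'=E_v\otimes_{F_v} F'$ is a field. Choose a generator $y$ of $E'/E_v$ with $\bar y=-y$, and a uniformizer $\varpi$ of $F_v$. For $x$ in a fixed small lattice of $E'$, the formula
\[
\vartheta(\exp x)=\psi_v(\tr_{E'/F_v}(\varpi^{-m}yx))
\]
defines a character of an open subgroup of $E'^\times/F'^\times$. Extend it to the whole group. The conjugates of $y$ over $E_v$ are distinct, so Mackey's criterion shows that $\mathrm{Ind}_{E'}^{E_v}\vartheta$ is irreducible for large $m$. It is conjugate self-dual. After twisting by a character if necessary, it is the required $\rho$.

Let $S$ consist of $\Sigma$ and all the non-split real places. Apply Lemma \ref{lm-glob} with $a=N$, with $\phi_v=\rho\otimes S_2$, and with arbitrary discrete parameters at the other places of $S$. We obtain a simple parameter $\phi$ that has allowed characters at every non-split place. For a simple parameter, the condition in (E3) is the identity $\prod_w\epsilon_w=1$. So $\phi$ is $G$-relevant.

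Every member has $\eta_v(\rho\otimes S_2)=\epsilon_v=-1$. Proposition \ref{pr-alt}, with $t=1$ and $a_1=2$, gives $k(\pi)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-false}]
The quasisplit and anisotropic cases were noted in the introduction. In the other cases it suffices to show $k(G)<2r+1$. If a real place ramifies, then $k(G)=2<2r+1$. If none does, then $2r+1=N-1$. For $N\ge6$ we have $k(G)\le\kappa+1<N-1$. For $N=4$, Theorem \ref{th-simple} gives $k(G)\le2<3$.
\end{proof}

\section{Central Values and Subregular Coefficients: $\RU_{n,n}\times\RU_1$ Case}\label{sec-L}

Here $N=2n$, and $\mu$ is a conjugate symplectic Hecke character. We regard a character $\chi$ of $\RU_1$ as the character $z\mapsto\chi(z/\bar z)$. Local root numbers are taken at $s=\frac12$, with respect to a non-trivial character $\psi_0$ of $\BA_E/(E+\BA)$. For a conjugate self-dual representation, each split place then contributes $1$ to the global root number.

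\begin{lem}\label{lm-stab}
Let $\phi$ be a generic parameter of $\RU_{n,n}$. For each non-split $w$ there is a finite set $X_w$ of characters of $\RU_1(F_w)$, empty for almost all $w$, such that
\[
\varepsilon(\rho\otimes\chi_w)=\varepsilon(\mu_w\chi_w)^{\dim\rho}
\]
for all $\chi_w\notin X_w$ and all irreducible conjugate symplectic $\rho\subset\phi_w$.
\end{lem}

\begin{proof}
If all the data are unramified, the only possible $\rho$ is $\mu_w$. At a real place, the root number of $(z/|z|)^k$ with $k$ odd depends only on the sign of $k$, and the claim follows.

Now let $w$ be finite and $\chi_w$ highly ramified. Deligne's formula (\cite[Lemme 4.16]{De}) gives
\[
\varepsilon(\rho\otimes\chi_w)=\varepsilon(\mu_w\chi_w)^{\dim\rho}\,\det(\rho\mu_w^{-1})(y).
\]
Here $y$ satisfies $(\mu_w\chi_w)(1+x)=\psi_0(x/y)$ for all $x$ of valuation at least half the conductor. By conjugate self-duality, $\bar y$ has the same property. Hence $y/\bar y$ is close to $1$, and $y$ is the product of an element of $F_w^\times$ and a unit close to $1$. The character $\det(\rho\mu_w^{-1})$ is conjugate orthogonal, so it is trivial on $y$. Only finitely many $\chi_w$ have bounded conductor.
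\end{proof}

\begin{proof}[Proof of Theorem \ref{th-equiv}]
We use the global Gan--Gross--Prasad theorem for Bessel periods \cite{BPC}. It says that $L(\frac12,\phi\times\chi)\ne0$ if and only if some cuspidal representation with parameter $\phi$, on a relevant pure inner form, has a nonzero Bessel period against $\chi$.

The implication (2)$\Rightarrow$(1) is the argument of \cite[Section 5]{JZ}. One expands the subregular coefficient of a generic member of the packet along the compact group $\RU_1(F)\backslash\RU_1(\BA)$.

Assume (1), and let $\pi$ be a generic cuspidal representation of $\RU_{n,n}(\BA)$. Its parameter $\phi$ is generic. Choose $\mu$ different from the summands of $\phi$, and take the sets $X_w$ from Lemma \ref{lm-stab}.

The local root number takes both signs on the conjugate symplectic characters of $E_w^\times$. So for each $w$ and each $x\in X_w$, Lemma \ref{lm-char} gives a conjugate symplectic Hecke character $\mu^{w,x}$ that agrees with $\mu$ at all non-split places other than $w$ and satisfies
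\[
\varepsilon(\mu^{w,x}_wx)=-\varepsilon(\mu_wx).
\]
We may take these characters distinct from one another, from $\mu$, and from the summands of $\phi$. Form the sum of $\phi$, $\mu$ and all the $\mu^{w,x}$, adding one more character if this is needed to make the degree even.

Applying (1) to this parameter, we find $\chi$ for which $L(\frac12,\phi\times\chi)$, $L(\frac12,\mu\chi)$ and all the $L(\frac12,\mu^{w,x}\chi)$ are nonzero. The global root numbers of $\mu\chi$ and $\mu^{w,x}\chi$ are then both $1$. Their local factors agree away from $w$, so they agree at $w$ as well. This forces $\chi_w\ne x$. Hence $\chi_w\notin X_w$ for every $w$.

By \cite{BPC}, some cuspidal $\pi'$ with parameter $\phi$ has a nonzero Bessel period against $\chi$. The local Gan--Gross--Prasad theorem for generic parameters (\cite{BP}, \cite[Proposition 9.3]{GI}, \cite{X1}, \cite{X2}) and Lemma \ref{lm-stab} show that its local characters are
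\[
\eta_w(\rho)=\varepsilon(\rho\otimes\chi_w)=s_w^{\dim\rho},\qquad s_w=\varepsilon(\mu_w\chi_w).
\]
Thus $\pi'_w$ is the generic member of its packet for the Whittaker datum obtained from the reference one by the sign $s_w$. In particular, $\pi'$ lives on $\RU_{n,n}$.

Since $\prod_ws_w=1$, the $s_w$ are the local norm residue symbols of an element of $F^\times$. So these local Whittaker data come from a global one. All global Whittaker data are conjugate under rational similitudes. By the uniqueness of the generic member in each local packet, and by multiplicity one, $\pi$ is the conjugate of $\pi'$ by such a similitude. Hence $\pi$ has a nonzero Fourier coefficient attached to $[(2n-1)1]$.
\end{proof}

\end{document}
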